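\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title{\sc A short proof of the structure theorem for planar segregated
states of reaction--diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Conti, Terracini and Verzini on the
free boundary of $k$ segregated densities in the plane. The proof starts from
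the differential inequalities alone and allows reaction terms which are only
measurable in the space variable. It shows that, near each of its zeros, the
total density is the modulus of $\re(cz^{h/2})$ in suitable $C^1$
coordinates. No monotonicity formula and no blow--up is needed.
\end{abstract}

\section{Introduction}

When several diffusing species compete strongly, their habitats tend to
separate, and in the limit the densities interact only across a free boundary.
Conti, Terracini and Verzini \cite{ctv,ctv2} found that the resulting
stationary states, as well as the minimizers of the internal energy among
configurations with disjoint supports, belong to one functional class $\cS$.
Its elements are the $k$--tuples of nonnegative $H^1$ functions with
$u_iu_j=0$ for $i\ne j$ and
$$
-\Delta u_i\le f_i(x,u_i),\qquad
-\Delta\Big(u_i-\sum_{j\ne i}u_j\Big)\ge f_i(x,u_i)-\sum_{j\ne i}f_j(x,u_j).
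$$
The main result of \cite{ctv}, contained in Section 9 of that paper, describes
the elements of $\cS$ with connected supports in dimension two. The free
boundary is made of finitely many regular arcs and finitely many multiple
points. At a point where $h\ge3$ densities meet, the gradient of $U=\sum u_i$
vanishes, the arcs form equal angles, and
$$
U(r,\theta)=A\,r^{h/2}\big|\cos\tfrac h2(\theta+\theta_0)\big|+o(r^{h/2}),
\qquad A>0 .
$$

The original proof first obtains Lipschitz continuity from the monotonicity
formula of \cite{cjk} and a blow--up. A three--phase monotonicity formula and a
second blow--up give the vanishing of the gradient. The multiple points are
then isolated by an induction involving the adjacency graph of the supports,
and the expansion is taken from \cite{hw}; see also \cite{hht}. A second
approach, valid in every dimension, rests on Almgren's frequency and the
analysis of blow--up limits \cite{gs,cl,ckl,tt}; in \cite{tt} it covers
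reaction terms of class $C^1$. A recent survey is \cite{ov}.

The work closest to ours, and the shortest treatment we know, is that of
Lanzara, Montefusco, Nesi and Spadaro \cite{lmns}, which concerns the case
$f_i\equiv0$. They quote from Wang and Zhang \cite{wz} that the elements of
$\cS$ are stationary for the Dirichlet energy. They deduce that the Hopf
differential $U_z^2$ is holomorphic, hence that $U$ is locally Lipschitz, and
they recover $U$ from a primitive of its square root. For harmonic maps into
graphs and trees this point of view is classical, see e.g.\ \cite{wolf}.

The purpose of this paper is to prove the whole theorem, reaction terms
included, directly from the inequalities. There are three steps.
\begin{enumerate}
\item After division by a single positive function $\varphi$, every element of
$\cS$ locally minimizes a weighted Dirichlet integral. This follows by testing
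each inequality once.
\item For $V=U/\varphi$, the function $Q=\varphi^2V_z^2$ then satisfies
$|Q_{\bar z}|\le C|Q|$. So it is holomorphic up to a continuous nonvanishing
factor.
\item Taking a square root gives $U=|\re(c\,\psi^{h/2})|$ near every zero,
where $\psi$ is a $C^1$ change of coordinates.
\end{enumerate}
All the local assertions are read off from the last formula, and the global
ones follow by elementary plane topology. Besides the calculus of Sobolev
functions, the analysis uses only Weyl's lemma and the interior $C^1$
regularity of functions with bounded Laplacian.

Several ingredients are borrowed. Division by a positive solution and the
substitution $z=\zeta^2$ appear in \cite{ctv}. For $f_i\equiv0$ the conclusion
of the first step is known (\cite{wz}, and \cite{ctv3} for three densities),
and the use of the Hopf differential and of its square root is that of
\cite{lmns}. The factorization in the second step is the similarity principle
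of Carleman, Bers and Vekua \cite{vekua}, whose proof we include. For a single
equation, $C^1$ normal forms of nodal sets go back to \cite{cheng}. What we add
is the direct proof of minimality, and the observation that with this weight
the Hopf differential solves a \emph{homogeneous} equation, whatever the
reaction terms are. Even when $f_i\equiv0$ the argument is shortened, since a
few lines replace the appeal to \cite{wz}.

The paper is arranged as follows. Section \ref{sec:ass} fixes the assumptions.
Minimality is proved in Section \ref{sec:min}, and Section \ref{sec:lip} deals
with the Hopf differential and Lipschitz continuity. The structure theorem is
proved in Section \ref{sec:free}: its local part is Theorem \ref{teo:local} and
its global part is Theorem \ref{teo:global}.

\section{Assumptions and notation}\label{sec:ass}

Let $\Omega\subset\R^2=\C$ be bounded, open and connected, and let $k\ge2$. The
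functions $f_i:\Omega\times[0,\infty)\to\R$ are measurable in $x$ and
continuous in $s$, and for some constant $L$
\begin{equation}\label{eq:f}
|f_i(x,s)|\le Ls .
\end{equation}
This is implied by assumption (A1) of \cite{ctv}. As in that paper, the
diffusion coefficients are normalized to $1$.

A \emph{segregated state} is a $k$--tuple $(u_1,\dots,u_k)$ of nonnegative
$H^1$ functions with $u_iu_j=0$ a.e.\ for $i\ne j$. The corresponding capital
letter stands both for the $k$--tuple and for its sum, and
$\widehat u_i=u_i-\sum_{j\ne i}u_j$. The gradient of a Sobolev function
vanishes a.e.\ on its zero set, so at almost every point at most one of the
$\nabla u_i$ is nonzero. Hence, almost everywhere,
\begin{equation}\label{eq:grad}
|\nabla\widehat u_i|=|\nabla U|=\sum_j|\nabla u_j|,\qquad
\sum_j\nabla\widehat u_j\cdot\nabla u_j=|\nabla U|^2=\sum_j|\nabla u_j|^2 .
\end{equation}

\begin{defin}
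The class $\cS$ consists of the segregated states on $\Omega$ such that, for
every $i$ and in the sense of distributions,
$$
-\Delta u_i\le f_i(x,u_i),\qquad
-\Delta\widehat u_i\ge f_i(x,u_i)-\sum_{j\ne i}f_j(x,u_j).
$$
The \emph{support} of $u_i$ is $\omega_i=\{u_i>0\}$. The \emph{multiplicity}
$m(x)$ is the number of supports which meet every disc centered at $x$ in a set
of positive measure. We set
$$
\Gamma=\{x\in\Omega:U(x)=0\},\qquad
\cZ^2=\{x\in\Omega:m(x)=2\},\qquad \cZ_3=\{x\in\Omega:m(x)\ge3\}.
$$
\end{defin}

From now on $U\in\cS$ is fixed and $U\not\equiv0$. Put $a=f_i(x,u_i)/u_i$ on
$\omega_i$ and $a=0$ on $\Gamma$. Since the supports are disjoint, this defines
one function with $|a|\le L$, and the inequalities become
\begin{equation}\label{eq:S}
-\Delta u_i\le a\,u_i,\qquad -\Delta\widehat u_i\ge a\,\widehat u_i
\qquad(i=1,\dots,k).
\end{equation}

\medskip\noindent{\bf Notation.}
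We write $z=x_1+\mathrm ix_2$,
$\partial_z=\frac12(\partial_1-\mathrm i\partial_2)$ and
$\partial_{\bar z}=\frac12(\partial_1+\mathrm i\partial_2)$. Plane vector
fields are identified with complex functions.

\section{Minimality in the class $\cS$}\label{sec:min}

In this section we remove the potential $a$ and show that the inequalities
force minimality.

Fix $x_0\in\Omega$ and a disc $B(x_0,r)\subset\Omega$ with $Lr^2\le1$. The
Green operator $\mathcal G$ of this disc has norm $r^2/4$ on $L^\infty$. By the
contraction principle the equation $\varphi=1+\mathcal G(a\varphi)$ has a
solution with $|\varphi-1|\le1/3$. Thus $\varphi>0$ and
$-\Delta\varphi=a\varphi$, so $\varphi\in C^1(\overline B)$ on a smaller
concentric disc $B$. We multiply $\varphi$ by a constant so that
$\varphi(x_0)=1$, and we define on $B$
$$
\sigma=\varphi^2,\qquad v_i=u_i/\varphi,\qquad V=U/\varphi .
$$
For $u\in H^1(B)$ and $\eta\in C_c^\infty(B)$,
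$$
\int_B\sigma\nabla\frac u\varphi\cdot\nabla\eta
=\int_B\big(\nabla u\cdot\nabla(\varphi\eta)-\nabla\varphi\cdot\nabla(u\eta)\big)
=\int_B\big(\nabla u\cdot\nabla(\varphi\eta)-au\,\varphi\eta\big).
$$
Therefore \eqref{eq:S} gives, by density,
\begin{equation}\label{eq:v}
\int_B\sigma\nabla v_i\cdot\nabla\eta\le0\le
\int_B\sigma\nabla\widehat v_i\cdot\nabla\eta
\qquad\text{whenever } 0\le\eta\in H^1_0(B).
\end{equation}

\begin{lemma}\label{lem:min}
If $W$ is a segregated state on $B$ and $w_i-v_i\in H^1_0(B)$ for every $i$,
then
$$
\int_B\sigma|\nabla V|^2\le\int_B\sigma|\nabla W|^2 .
$$
\end{lemma}

\begin{proof}
The function $(v_i-w_i)^+$ vanishes outside $\{v_i>0\}$, and on that set
$\nabla\widehat v_i=\nabla v_i$ a.e. Hence, by \eqref{eq:v},
$$
\int_B\sigma\nabla\widehat v_i\cdot\nabla(w_i-v_i)
=\int_B\sigma\nabla\widehat v_i\cdot\nabla(w_i-v_i)^+
-\int_B\sigma\nabla v_i\cdot\nabla(v_i-w_i)^+\ge0 .
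$$
Summing over $i$ and using \eqref{eq:grad} for $V$ and $W$, we get
$$
\int_B\sigma|\nabla V|^2\le\sum_i\int_B\sigma\nabla\widehat v_i\cdot\nabla w_i
\le\int_B\sigma|\nabla V|\,|\nabla W| .
$$
The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\section{The Hopf differential and Lipschitz regularity}\label{sec:lip}

We keep the notation of the previous section, and we now use minimality with
respect to deformations of the domain.

\begin{prop}\label{prop:hopf}
There are a continuous function $s$ and a holomorphic function $H$ on $B$ such
that $V_z^2=e^sH$ almost everywhere.
\end{prop}

\begin{proof}
Let $\xi\in C_c^\infty(B;\C)$ and $T_t=\mathrm{id}+t\xi$. For small $|t|$ the
functions $w_i=v_i\circ T_t^{-1}$ are admissible in Lemma \ref{lem:min}, and
$$
\int_B\sigma|\nabla W|^2
=\int_B(\sigma\circ T_t)\,\big|(DT_t)^{-\top}\nabla V\big|^2\det DT_t .
$$
Since $\sigma\in C^1$, this is differentiable in $t$, and its derivative
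vanishes at $t=0$:
\begin{align*}
0&=\int_B(\nabla\sigma\cdot\xi)|\nabla V|^2
-\int_B\sigma\big(2\nabla V\cdot D\xi\,\nabla V-|\nabla V|^2\dv\xi\big)\\
&=8\re\int_B\big(\sigma_z|V_z|^2\,\xi-\sigma V_z^2\,\xi_{\bar z}\big).
\end{align*}
We may replace $\xi$ by $\mathrm i\xi$. So $Q=\sigma V_z^2\in L^1(B)$ satisfies
$Q_{\bar z}=-\sigma_z|Q|/\sigma$ in the sense of distributions. In other words
$Q_{\bar z}=bQ$ for a bounded function $b$, which we extend by zero outside
$B$.

The function $p=\frac1{\pi z}*b$ is continuous and $p_{\bar z}=b$. Let
$p_\eps$, $b_\eps$ be the mollifications of $p$, $b$. Then $p_\eps\to p$
uniformly on $B$, and by dominated convergence
$$
\big(e^{-p_\eps}Q\big)_{\bar z}=(b-b_\eps)\,e^{-p_\eps}Q\longrightarrow0
\qquad\text{in }L^1(B).
$$
By Weyl's lemma $H=e^{-p}Q$ is holomorphic. We take $s=p-\log\sigma$.
\end{proof}

\begin{coro}\label{cor:lip}
Every $u_i$ is locally Lipschitz continuous in $\Omega$. The function $U$ is of
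class $C^1$ on every open set where only one density is not identically zero,
and in particular on $\Omega\setminus\Gamma$. The set $\Gamma$ has measure
zero.
\end{coro}

\begin{proof}
The first assertion holds because $|\nabla v_i|^2\le|\nabla V|^2=4|e^sH|$ is
locally bounded in $B$. On an open set where $U=u_i=\widehat u_i$, the
inequalities \eqref{eq:S} give $\Delta U=-aU\in L^\infty_{\rm loc}$, and the
second assertion follows.

If $H\equiv0$, then $V$ is constant on $B$. If $H\not\equiv0$, then
$\nabla V\ne0$ a.e., so $V>0$ a.e.\ in $B$. Thus near every point of $\Omega$
either $U\equiv0$ or $U>0$ a.e. Each alternative defines an open set, and the
two sets are disjoint. As $\Omega$ is connected and $U\not\equiv0$, the second
alternative holds everywhere.
\end{proof}

In what follows we use the continuous representatives. The supports are then
open and disjoint, and $m(x)$ counts the indices $i$ with
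$x\in\overline{\omega_i}$.

\section{Structure of the free boundary}\label{sec:free}

\subsection{Local properties}

Here no assumption is made on the supports. Regular and multiple points are
treated together.

\begin{teo}\label{teo:local}
Let $x_0\in\Gamma$. There are an integer $h=h(x_0)\ge2$, a constant
$c\in\C\setminus\{0\}$ and a $C^1$ diffeomorphism $\psi$ from a neighborhood of
$x_0$ onto a disc centered at $0$, with $\psi(x_0)=0$ and $D\psi(x_0)=I$, such
that
\begin{equation}\label{eq:normal}
U=\big|\re\big(c\,\psi^{h/2}\big)\big|
\end{equation}
(the branch of the power is immaterial). Moreover, in this neighborhood:
\begin{itemize}
\item[(a)] $\Gamma$ consists of $h$ arcs issuing from $x_0$, of class $C^1$ up
to $x_0$, where they form equal angles $2\pi/h$. Each of the $h$ sectors
between them lies in one support, and consecutive sectors lie in different
supports. In particular $2\le m(x_0)\le h$.
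\item[(b)] In polar coordinates around $x_0$, for some $\theta_0$ and uniformly
in $\theta$ as $r\to0$,
\begin{align*}
U&=|c|\,r^{h/2}\big|\cos\tfrac h2(\theta+\theta_0)\big|+o(r^{h/2}),\\
|\nabla U|&=\tfrac h2|c|\,r^{h/2-1}\,(1+o(1))\qquad\text{off }\Gamma .
\end{align*}
In particular $|\nabla U|\to0$ at $x_0$ if $x_0\in\cZ_3$.
\item[(c)] If $h=2$ and the sectors lie in $\omega_i$ and $\omega_j$, then
$u_i-u_j$ is of class $C^1$ with nonzero gradient, and $\Gamma$ is a $C^1$
curve. Whatever $h(x_0)$ is, $h(x)=2$ at all the points $x\ne x_0$ of $\Gamma$.
\end{itemize}
Consequently $\Gamma=\cZ^2\cup\cZ_3$, no point of $\Omega$ has multiplicity
zero, and $\cZ_3$ has no accumulation point in $\Omega$.
\end{teo}

\begin{proof}
Let $x_0=0$, and let $V$, $H$ be as in Proposition \ref{prop:hopf}. We have
$H\not\equiv0$: otherwise $V\equiv V(0)=0$ on $B$, against Corollary
\ref{cor:lip}. Let $h-2\ge0$ be the order of vanishing of $H$ at $0$. Then,
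near $0$,
$$
V_z^2=z^{h-2}\,G(z)^2,\qquad G\text{ continuous and nowhere zero}.
$$

\emph{Choice of signs.} On a small disc $D$ centered at $0$ put
$$
\widetilde V(\zeta)=V(\zeta^2),\qquad g(\zeta)=2\zeta^{h-1}G(\zeta^2).
$$
By Corollary \ref{cor:lip}, $\widetilde V$ is Lipschitz on $D$, and it is of
class $C^1$ on the open set $P=\{\widetilde V>0\}$, which has full measure.
Since $0\notin P$, we have $\widetilde V_\zeta^{\,2}=g^2\ne0$ on $P$. So
$\tau=g/\widetilde V_\zeta$ is locally constant on $P$, with values $\pm1$.
Define $w=\tau\widetilde V$ on $P$ and $w=0$ on $D\setminus P$.

The function $w$ is Lipschitz, with the same constant $\Lambda$ as
$\widetilde V$. Indeed, on a segment $[\zeta,\zeta']$ either $\tau$ is
constant, or $\widetilde V$ has a zero, in which case
$$
|w(\zeta)-w(\zeta')|\le\widetilde V(\zeta)+\widetilde V(\zeta')
\le\Lambda|\zeta-\zeta'| .
$$
Moreover $w$ is real, $w_\zeta=g$ a.e., and $g$ is continuous. Hence
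$w\in C^1(D)$, and integration along radii gives
\begin{equation}\label{eq:w}
w(\zeta)=4\re\Big(\zeta^h\int_0^1t^{h-1}G(t^2\zeta^2)\,dt\Big).
\end{equation}

\emph{The change of coordinates.} Let $c=4G(0)/h$ and
$$
E(\zeta)=\varphi(\zeta^2)\,w(\zeta)-\re(c\zeta^h).
$$
Recall that $\varphi\in C^1$ and $\varphi(0)=1$. By \eqref{eq:w} and
$w_\zeta=g$, the real $C^1$ function $E$ satisfies
$$
E(-\zeta)=(-1)^hE(\zeta),\qquad E=o(|\zeta|^h),\qquad
\nabla E=o(|\zeta|^{h-1}).
$$
Thus $E(\zeta)/(c\zeta^h)$ is even. It can be written as $R(\zeta^2)$, where
$R$ is of class $C^1$ on a punctured disc and $|R(z)|+|z||\nabla R(z)|\to0$ as
$z\to0$. Using the principal branch, set
$$
\psi(z)=z\,(1+R(z))^{2/h},\qquad\psi(0)=0 .
$$
Then $D\psi(z)\to I$ as $z\to0$, so $\psi$ is a $C^1$ diffeomorphism from a
neighborhood of $0$ onto a disc. For $z=\zeta^2$ we obtain \eqref{eq:normal}:
$$
\big|\re\big(c\,\psi(z)^{h/2}\big)\big|=\big|\re(c\zeta^h)+E(\zeta)\big|
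=\varphi(z)\,|w(\zeta)|=U(z).
$$

\emph{Consequences.} The zero set of $|\re(cy^{h/2})|$ consists of $h$ equally
spaced rays. This gives the arcs in (a), and each sector, being connected, lies
in one support. At a point $x\ne x_0$ of an arc, \eqref{eq:normal} shows that
$U$ is locally the modulus of a $C^1$ function which vanishes at $x$ with
nonzero gradient. So $U$ is not differentiable at $x$, and by Corollary
\ref{cor:lip} the two sides of the arc lie in different supports. This proves
(a). Part (b) follows from \eqref{eq:normal} and $D\psi(x_0)=I$. It also shows
that $h/2$ is the order of vanishing of $U$, so $h(x)=2$ at the points $x$ just
considered. Finally, if $h=2$ then $u_i-u_j=\pm\re(c\psi)$, which completes
(c).
\end{proof}

By the \emph{bisector} of a sector we shall mean the preimage under $\psi$ of
the radius which bisects its image.

\subsection{The case of connected supports}

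We now assume, as in \cite{ctv}, that every $\omega_i$ is connected. Let us
call \emph{obstacles} the bounded components of $\R^2\setminus\Omega$ and the
nonempty supports whose closure is contained in $\Omega$, and let $\nu$ be
their number. It is finite when $\partial\Omega$ is regular. In
\cite[Section 9.2]{ctv} the domain is simply connected and every $u_i$ has a
nonzero boundary trace, so there $\nu=0$. For $i\ne j$ we write
$\Gamma_{ij}=\cZ^2\cap\overline{\omega_i}\cap\overline{\omega_j}$.

\begin{teo}\label{teo:global}
Assume that the supports are connected and that $\nu<\infty$.
\begin{itemize}
\item[(i)] At every point of $\cZ^2$ we have $h=2$. The set $\cZ_3$ has at most
$2\binom k3$ points.
\item[(ii)] Each $\Gamma_{ij}$ has at most $2^\nu$ components. Hence $\cZ^2$ is
a finite union of $C^1$ curves. Each of them is either closed, or an open arc
each end of which tends to a point of $\cZ_3$ or approaches $\partial\Omega$.
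\item[(iii)] If $\nu=0$, then $h(x)=m(x)$ for every $x\in\Gamma$, and every
nonempty $\Gamma_{ij}$ is a single open arc.
\end{itemize}
\end{teo}

\begin{proof}
We use the winding number, or index, of closed piecewise $C^1$ paths $\gamma$
in $\Omega$. It is locally constant off $\gamma$, it vanishes near infinity,
and it changes by one across a portion of $\gamma$ which is traversed once.
The index is constant on every support and on every component of
$\R^2\setminus\Omega$ that $\gamma$ avoids. A nonempty support which is not an
obstacle has a limit point on $\partial\Omega$. Therefore:
\begin{itemize}
\item[$(*)$] if the index is even on all the obstacles that $\gamma$ avoids,
then it is even on $\R^2\setminus\Omega$ and on all the supports that $\gamma$
avoids.
\end{itemize}

\emph{Repeated sectors.} Suppose that $h(x_0)>m(x_0)$, so that two sectors at
$x_0$ lie in the same $\omega_i$. They are not consecutive. Let $\gamma$ reach
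$x_0$ along the bisector of the first, leave along the bisector of the second,
and close up inside $\omega_i$. Near $x_0$, the two neighbors of the first
sector are on opposite sides of $\gamma$. They lie in supports $\omega_j$,
$\omega_l$ with $j,l\ne i$, on which the index thus has opposite parities.
Hence $j\ne l$, so $m(x_0)\ge3$; and $\nu\ge1$ by $(*)$. This proves the first
assertions of (i) and (iii).

\emph{Multiple points.} Suppose that three points of $\Gamma$ belong to the
closures of the same three supports. Each point is accessible from each of
these supports along a bisector. Within each support, join two of the points by
a simple arc, and join the third to that arc, stopping at the first contact.
The three tripods so obtained draw the graph $K_{3,3}$ in the plane, which is
impossible. So each triple of supports shares at most two points, and (i)
follows.

\emph{Number of arcs.} By (i) and Theorem \ref{teo:local}, $\Gamma_{ij}$ is a
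$C^1$ manifold of dimension one. Suppose that $p_0,\dots,p_{2^\nu}$ lie in
distinct components of it. Fix a point in $\omega_i$ and a point in $\omega_j$.
For each $n$, join them by a path $\gamma_n$ in
$\omega_i\cup\{p_n\}\cup\omega_j$ which passes through $p_n$ once, along the
bisectors. The indices of the closed path $\gamma_n-\gamma_0$ on the obstacles
other than $\omega_i$, $\omega_j$ have at most $2^\nu$ possible patterns of
parity. So there are $n\ne n'$ such that $\gamma=\gamma_n-\gamma_{n'}$ has even
index on all those obstacles.

Let $O$ be the open set where the index of $\gamma$ is odd. By $(*)$, the
compact set $O\cup\gamma$ is contained in $\Omega$ and meets no support other
than $\omega_i$ and $\omega_j$. Hence
$$
K=\Gamma\cap(O\cup\gamma)=(\Gamma\cap O)\cup\{p_n,p_{n'}\}
$$
is a compact subset of $\Gamma_{ij}$. Near $p_n$, and near $p_{n'}$, exactly
one half of the curve $\Gamma$ lies in $O$. So $K$ is a compact
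one--dimensional manifold with exactly two boundary points, $p_n$ and $p_{n'}$.
They must be joined by an arc in $K$, a contradiction.

If an end of a component of $\Gamma_{ij}$ does not approach $\partial\Omega$,
it accumulates at some $x\in\Gamma$. By Theorem \ref{teo:local} it is then one
of the arcs issuing from $x$, and $x\in\cZ_3$. This proves (ii).

Finally, a closed component of $\Gamma_{ij}$ avoids all the supports, and its
index has opposite parities on $\omega_i$ and $\omega_j$. By $(*)$ this cannot
happen when $\nu=0$, and (iii) follows.
\end{proof}

\begin{rem}
Theorems \ref{teo:local} and \ref{teo:global} contain the main result of
\cite{ctv}. In the numbering of the arXiv version, they give the vanishing of
the gradient (Theorem 9.1), the regularity of the set of double points
(Lemma 9.3), the expansion with exponent $m(x_0)/2$ (Theorem 9.2, where the
amplitude $|c|$ is left out), and the finiteness of the arcs and of the
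multiple points (Proposition 9.1 and Theorem 9.3).
\end{rem}

\begin{rem}
The hypothesis $\nu=0$ cannot simply be dropped from the identity $h=m$. Let
$w=\log|z^2-1|$ and $\Omega=\{|w|<1\}$, a smooth domain with two holes. Take
$u_1=w^+$, and let $u_2$, $u_3$ be the parts of $w^-$ in the right and in the
left half--plane. These functions are subharmonic, while $\widehat u_1=w$,
$\widehat u_2=-w-2u_3$ and $\widehat u_3=-w-2u_2$ are superharmonic. So
$U\in\cS$ with $f_i\equiv0$. The supports are connected and the traces are
nonzero, but $m(0)=3$ and $h(0)=4$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{cjk} L.~Caffarelli, D.~Jerison, C.~Kenig, Some new monotonicity
theorems with applications to free boundary problems, \emph{Ann. of Math.} 155
(2002), 369--404.

\bibitem{ckl} L.~Caffarelli, A.~Karakhanyan, F.-H.~Lin, The geometry of
solutions to a segregation problem for nondivergence systems, \emph{J. Fixed
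Point Theory Appl.} 5 (2009), 319--351.

\bibitem{cl} L.~Caffarelli, F.-H.~Lin, Singularly perturbed elliptic systems
and multi-valued harmonic functions with free boundaries, \emph{J. Amer. Math.
Soc.} 21 (2008), 847--862.

\bibitem{cheng} S.-Y.~Cheng, Eigenfunctions and nodal sets, \emph{Comment.
Math. Helv.} 51 (1976), 43--55.

\bibitem{ctv} M.~Conti, S.~Terracini, G.~Verzini, A variational problem for the
spatial segregation of reaction--diffusion systems, \emph{Indiana Univ. Math.
J.} 54 (2005), 779--815; arXiv:math/0312210.

\bibitem{ctv2} M.~Conti, S.~Terracini, G.~Verzini, Asymptotic estimates for the
spatial segregation of competitive systems, \emph{Adv. Math.} 195 (2005),
524--560.

\bibitem{ctv3} M.~Conti, S.~Terracini, G.~Verzini, Uniqueness and least energy
property for solutions to strongly competing systems, \emph{Interfaces Free
Bound.} 8 (2006), 437--446.

\bibitem{gs} M.~Gromov, R.~Schoen, Harmonic maps into singular spaces and
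$p$-adic superrigidity for lattices in groups of rank one, \emph{Publ. Math.
IH\'ES} 76 (1992), 165--246.

\bibitem{hw} P.~Hartman, A.~Wintner, On the local behavior of solutions of
non-parabolic partial differential equations, \emph{Amer. J. Math.} 75 (1953),
449--476.

\bibitem{hht} B.~Helffer, T.~Hoffmann-Ostenhof, S.~Terracini, Nodal domains and
spectral minimal partitions, \emph{Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} 26 (2009), 101--138.

\bibitem{lmns} F.~Lanzara, E.~Montefusco, V.~Nesi, E.~Spadaro, Generic
configurations in 2D strongly competing systems, arXiv:2411.19867.

\bibitem{ov} R.~Ognibene, B.~Velichkov, A survey on the optimal partition
problem, \emph{La Matematica} 5 (2026); arXiv:2510.08241.

\bibitem{tt} H.~Tavares, S.~Terracini, Regularity of the nodal set of
segregated critical configurations under a weak reflection law, \emph{Calc.
Var. Partial Differential Equations} 45 (2012), 273--317.

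\bibitem{vekua} I.~N.~Vekua, \emph{Generalized Analytic Functions}, Pergamon
Press, 1962.

\bibitem{wz} K.~Wang, Z.~Zhang, Some new results in competing systems with many
species, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010),
739--761.

\bibitem{wolf} M.~Wolf, On the existence of Jenkins--Strebel differentials
using harmonic maps from surfaces to graphs, \emph{Ann. Acad. Sci. Fenn. Ser. A
I Math.} 20 (1995), 269--278.

\end{thebibliography}
\end{document}
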